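# Capacity Regions of Wideband and MIMO Bosonic Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity region of the degraded single-mode pure-loss bosonic broadcast channel, conjectured in 2007, was recently obtained from the entropy photon-number inequality. An optical downlink, however, has many modes with different gains and noise levels, and the strongest receiver changes with frequency. Such a channel is not degraded. This paper determines its classical capacity region under an average energy constraint, allowing arbitrary entangled codewords and collective decoding. The receivers are assumed to be ordered by degradation within each sub-band, with no relation between the orders of different sub-bands. Two cases are solved. The first has one mode per sub-band and any number of receivers, with loss, amplification and thermal noise. The second has two receivers and a multiple-input multiple-output (MIMO) channel on each sub-band, where the stronger receiver sees a passive channel with white noise. In both cases, Gaussian superposition of coherent states is optimal. The converse turns one receiver's entropy into a price on energy and uses a sharp contraction inequality for relative entropy. We also show that, with colored noise, this signaling can be strictly suboptimal even for a degraded channel.

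## I. Introduction

The classical Gaussian broadcast channel is well understood. Bergmans [1] proved the converse for the scalar channel. Parallel channels with differently ordered receivers were treated in [2]–[4], and Weingarten, Steinberg and Shamai [5] settled the MIMO case by channel enhancement. At optical frequencies the appropriate model is a bosonic Gaussian channel. Here the transmitter may use squeezed or entangled light, and each receiver may measure a whole block jointly.

For one receiver, the capacity is known for phase-insensitive channels [6] and, by recent work of Gao and Adesso [7], for general multimode Gaussian channels. For two receivers, Guha, Shapiro and Erkmen [8] reduced the single-mode pure-loss problem to an entropy conjecture. That conjecture was proved for one channel use in [9], and its analogue for entanglement-breaking channels in [10]. The recent proof of the entropy photon-number inequality [11] completes the program of [8] and is the closest earlier result. Its output-entropy bound concerns copies of one thermal attenuator. It does not cover mode-dependent attenuation, amplifiers or additive noise.

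To our knowledge, the capacity region has therefore remained open even for two pure-loss sub-bands in which the two receivers are oppositely ordered. The classical converse separates the sub-bands by conditioning on their outputs. That step is unavailable here, because the outputs are quantum systems and the sharp entropy bound fails under quantum conditioning.

Our approach puts a price on energy, as did Zhang and Ho [12], who studied a transmitter serving one information receiver and one energy receiver. They merged the cost of transmit power and the reward for delivered energy into one price matrix, of the form $\mu I-\lambda G^\dagger G$. Its positivity reduces their problem to a single-receiver one. A matrix of the same form arises when all receivers want information. Bounding the output entropy of one receiver by a tangent plane makes that receiver, in the converse, an energy receiver. Positivity of the resulting price matrix is exactly the hypothesis of the entropy inequality that controls the remaining terms. The sub-bands never have to be separated.

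The main results are the following.

- For single-mode sub-bands, we find the capacity region for any number of receivers, together with an explicit optimal power allocation (Theorem 4.1). This covers every frequency-selective pure-loss broadcast channel with nonzero gains.
- For two receivers and MIMO sub-bands, we find the capacity region when the stronger receiver on each sub-band has a passive channel with white noise (Theorem 5.1). The two channel matrices need not share singular vectors.
- We show that the white-noise assumption cannot be dropped (Proposition 5.1). Thus the direct bosonic analogue of the theorem of [5] is false, already for degraded channels.

The proofs borrow from three other sources. The entropy inequality uses the variational method and an interpolation theorem of [11], which we apply jointly to modes of different temperatures. The idea of enhancing the receivers is from [5], although a different construction is needed to keep the enhanced channels physical. The greedy form of the power allocation follows Tse [4].

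Section II gives the model. Section III develops the outer bound. Sections IV and V treat single-mode and MIMO sub-bands, and Section VI concludes. Proofs are in the appendices.

*Notation:* Logarithms are natural, and $(x)^+=\max(x,0)$. The von Neumann entropy and relative entropy are $H(\cdot)$ and $D(\cdot\|\cdot)$. We write
$$g(x)=(x+1)\log(x+1)-x\log x,\qquad g'(x)=\log(1+1/x),$$
and $G(Q)=\operatorname{tr}g(Q)$ for a matrix $Q\succeq0$. The logarithmic mean is $L(x,y)=(x-y)/(\log x-\log y)$, extended by continuity.

## II. System Model and Problem Formulation

For modes with annihilation operators $a=(a_1,\dots,a_m)^T$ and a trace-class operator $\rho$, let $\chi_\rho(z)=\operatorname{tr}(\rho\,e^{a^\dagger z}e^{-z^\dagger a})$. A phase-insensitive Gaussian channel $\Phi=(X,Y)$ is defined by
$$\chi_{\Phi\rho}(z)=\chi_\rho(X^\dagger z)\,e^{-z^\dagger Yz},\qquad Y\succeq0,\quad Y+I\succeq XX^\dagger. \tag{1}$$
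It sends the moment matrix $S$, with entries $S_{il}=\operatorname{tr}(\rho\,a_l^\dagger a_i)$, to
$$\Phi[S]=XSX^\dagger+Y.$$
We call $\Phi$ *passive with white noise* if $\|X\|\le1$ and $Y=yI$ for some $y\ge0$. A channel $\Phi'$ is *degraded from* $\Phi$ if $\Phi'=\Lambda\circ\Phi$ for some $\Lambda$ of the form (1).

Let $\tau_Q$ be the state with $\chi(z)=e^{-z^\dagger Qz}$. It is the Gaussian mixture of coherent states with covariance $Q$, and its entropy is $G(Q)$. If $Q\succ0$ and $\rho$ has moment matrix $S$, then
$$D(\rho\|\tau_Q)=G(Q)-H(\rho)+\operatorname{tr}\big(g'(Q)(S-Q)\big). \tag{2}$$
We use the minimum output entropy theorem [6]: for any number of modes, every channel (1) satisfies
$$H(\Phi\rho)\ge G(Y)\quad\text{for all states }\rho. \tag{3}$$

The broadcast channel has $K$ receivers and $J$ sub-bands. Sub-band $j$ has $m_j$ input modes, and each photon in it costs energy $\omega_j>0$. Receiver $k$ sees $\bigotimes_j\Phi_{kj}$, where $\Phi_{kj}=(X_{kj},Y_{kj})$. Only these marginal channels matter.

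**Standing assumption.** On each sub-band, the receivers can be listed so that each one's channel is degraded from that of its predecessor. The list may depend on the sub-band.

A code of length $n$ assigns a state on $n$ channel uses to each tuple of independent uniform messages $W_1,\dots,W_K$. Its energy, averaged over messages, is at most $nP$, where $P>0$. Receiver $k$ decodes $W_k$ by an arbitrary measurement of its output $B_k$. There is no feedback or preshared entanglement. The capacity region $\mathcal C(P)$ is the closure of the set of rates achievable with vanishing average error probability.

In Gaussian superposition coding, receiver $k$ is given a covariance $S_{kj}\succeq0$ on sub-band $j$. Let $S_{\prec k,j}$ be the sum of the covariances of the receivers listed before it, and define
$$r_k=\sum_j\Big\{G\big(\Phi_{kj}[S_{\prec k,j}+S_{kj}]\big)-G\big(\Phi_{kj}[S_{\prec k,j}]\big)\Big\}.$$
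Let $\mathcal R(P)$ be the convex hull of the rate vectors with $0\le R_k\le r_k$ for some allocation of energy at most $P$. Its boundary is described by the problems
$$\text{(P1)}\qquad \max_{S_{kj}\succeq0}\ \sum_k w_kr_k\qquad\text{s.t.}\quad\sum_{k,j}\omega_j\operatorname{tr}S_{kj}\le P,$$
with weights $w_k>0$.

**Proposition 2.1.** $\mathcal R(P)\subseteq\mathcal C(P)$.

*Proof:* See Appendix A.

For the converse, label the receivers so that $w_1\le\dots\le w_K$. For a given code, put
$$\mathcal J=\frac1n\sum_kw_k\,I(W_k;B_k\,|\,W_{>k}).$$
Fano's inequality, the Holevo bound and independence of the messages give $\sum_kw_kR_k\le\mathcal J+o(1)$ for reliable codes. The set $\mathcal R(P)$ is compact, convex and closed under decreasing the rates. Hence $\mathcal C(P)=\mathcal R(P)$ follows once $\mathcal J$ is bounded by the value of (P1), for every code and all positive weights.

## III. An Outer Bound from Energy Prices

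The following inequality compares the entropies of two receivers.

**Theorem 3.1.** Let $\Lambda=(X,Y)$ be a channel of the form (1). Let $Q\succ0$, $Q'=\Lambda[Q]\succ0$ and $\lambda>0$. If
$$\lambda g'(Q)-X^\dagger g'(Q')X\succeq0, \tag{4}$$
then every finite-energy state $\rho$ satisfies
$$D(\Lambda\rho\|\tau_{Q'})\le\lambda D(\rho\|\tau_Q). \tag{5}$$

*Proof:* See Appendix B.

Condition (4) is also necessary, as one sees by applying (5) to displacements of $\tau_Q$. It is preserved by direct sums. The theorem therefore applies to all sub-bands and channel uses at once, even when their parameters differ.

We apply it to enhanced receivers. For channels $\tilde\Phi_{kj}=(\tilde X_{kj},\tilde Y_{kj})$ with $\tilde Y_{kj}\succ0$, define
$$\Gamma_{kj}(T)=w_k\tilde X_{kj}^\dagger\,g'\big(\tilde\Phi_{kj}[T]\big)\,\tilde X_{kj}.$$
This is the gradient of receiver $k$'s weighted Gaussian output entropy.

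**Proposition 3.1.** Let $\nu\ge0$. Suppose that, on each sub-band $j$, such channels and matrices $0=T_{0j}\preceq T_{1j}\preceq\dots\preceq T_{Kj}$ satisfy the following conditions.

1. Each $\Phi_{kj}$ is degraded from $\tilde\Phi_{kj}$. For $k<K$, the channel $\tilde\Phi_{k+1,j}$ is degraded from $\tilde\Phi_{kj}$, and $\tilde X_{kj}$ is invertible.
2. For $k<K$, the matrix $A_{kj}=\Gamma_{kj}(T_{kj})-\Gamma_{k+1,j}(T_{kj})$ satisfies $A_{kj}\succeq0$ and $A_{kj}(T_{Kj}-T_{kj})=0$.
3. The matrices $A_{kj}$ add up to the net price:
$$\sum_{k<K}A_{kj}=\nu\omega_jI-\Gamma_{Kj}(T_{Kj}). \tag{6}$$

Then every code satisfies
$$\mathcal J\le\sum_{k,j}w_k\Big\{G\big(\tilde\Phi_{kj}[T_{kj}]\big)-G\big(\tilde\Phi_{kj}[T_{k-1,j}]\big)\Big\}+\nu\Big(P-\sum_j\omega_j\operatorname{tr}T_{Kj}\Big). \tag{7}$$

*Proof:* See Appendix C.

The right side of (6) has the form of the price matrix of [12], with receiver $K$ in the role of the energy receiver. It remains to find enhanced channels for which (7) is a rate achieved on the original channel.

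## IV. Single-Mode Sub-Bands

Suppose each $\Phi_{kj}$ maps one mode to one mode, with gain $\eta_{kj}=|X_{kj}|^2>0$ and noise $y_{kj}$. Up to an irrelevant phase, such a channel is described by
$$(a,b)=\Big(\frac y\eta,\ \frac{y+1}\eta\Big).$$
By (1), the physical pairs are those with $a\ge0$, $b\ge1$ and $b>a$. A channel leading from $(\eta,y)$ to $(\eta',y')$ must have gain $\eta'/\eta$ and noise $y'-y\eta'/\eta$. It follows that $(a',b')$ is degraded from $(a,b)$ exactly when $a'\ge a$ and $b'\ge b$.

Define the marginal rate at interference level $z$ by
$$u_{kj}(z)=\eta_{kj}\,g'(\eta_{kj}z+y_{kj})=\frac1{L(z+a_{kj},z+b_{kj})}. \tag{8}$$

**Theorem 4.1.** For single-mode sub-bands and any number of receivers, $\mathcal C(P)=\mathcal R(P)$. For positive weights,
$$\max_{R\in\mathcal C(P)}\sum_kw_kR_k=\sum_j\int_0^{P_j}\max_k w_ku_{kj}(z)\,dz, \tag{9}$$
where
$$P_j=\max_k\frac1{\eta_{kj}}\left(\frac1{e^{\nu\omega_j/(w_k\eta_{kj})}-1}-y_{kj}\right)^+ \tag{10}$$
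and $\nu>0$ is chosen so that $\sum_j\omega_jP_j=P$.

*Proof:* See Appendix D.

Each layer of power thus goes to the receiver with the largest weighted marginal rate. Taking equal weights shows that the sum capacity is reached by giving each sub-band to its strongest receiver.

**Remark 4.1.** The standing assumption holds for arbitrary transmissivities when the receivers share an environment temperature, so that $y_{kj}=(1-\eta_{kj})N_j$. It also holds when they have a common background level $y_{kj}=y_j$. In both cases $a$ and $b$ are nonincreasing in $\eta$. Pure loss is a special case of each.

## V. MIMO Sub-Bands

We now take $K=2$ and allow any finite numbers of transmit and receive modes on each sub-band.

### A. White Noise

**Theorem 5.1.** Let $K=2$. Suppose that on each sub-band the channel of the stronger receiver is passive with white noise. Then $\mathcal C(P)=\mathcal R(P)$.

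*Proof:* See Appendix E.

The weaker receiver may have colored noise, and the stronger receiver may change with the sub-band. For pure loss, the only requirement is that $X_{1j}^\dagger X_{1j}-X_{2j}^\dagger X_{2j}$ be positive or negative semidefinite for each $j$.

### B. Colored Noise

A classical receiver can whiten its noise without losing information. A bosonic receiver in general cannot, and this changes the answer.

**Proposition 5.1.** Let $J=m_1=\omega_1=1$, and take
$$X_1=\frac1{\sqrt3}\begin{pmatrix}1\\1\end{pmatrix},\quad Y_1=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad X_2=\frac1{\sqrt3},\quad Y_2=0.$$
This broadcast channel is degraded. For some $P$, its capacity region is strictly larger than $\mathcal R(P)$, even if $\mathcal R$ is enlarged by time-sharing between different power levels.

*Proof:* See Appendix F.

The channel is a balanced three-way power splitter with noise added to one branch. Receiver 1 gets the noisy branch and one clean branch, and receiver 2 gets the other clean branch.

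## VI. Concluding Remarks

We have determined the capacity regions of two families of non-degraded bosonic broadcast channels. In both, neither squeezing nor entanglement across modes or channel uses improves on Gaussian superposition of coherent states. The following cases are not settled here.

- Receivers that are not ordered within a sub-band. For MIMO sub-bands, this presumably calls for a counterpart of dirty paper coding.
- MIMO sub-bands with three or more receivers. An intermediate receiver sees the inner layers as colored noise, so the enhancement of Appendix E does not apply.
- The exact region with colored noise at the stronger receiver, and channels with phase-sensitive noise.

The appendices use the following standard facts. States with mean photon number at most $E$ form a trace-norm compact set, on which the entropy is continuous and $O(\log(2+E))$; see, e.g., [11, Sec. 2]. Relative entropy is jointly lower semicontinuous. Gaussian channels preserve finiteness of photon-number moments.

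## Appendix A: Proof of Proposition 2.1

We code each sub-band separately, with the receivers numbered from strongest to weakest. Approximate $\mathcal{CN}(0,S_l)$ by a centered distribution with finite support and slightly smaller energy. Draw the codebook of layer $l$ i.i.d. from it, independently for each $l$. Transmit the coherent state whose amplitude is the sum of the chosen codewords.

Let $k\le l$. Suppose receiver $k$ knows the layers above $l$ and removes them by a displacement. After averaging over the codebooks below $l$, it sees layer $l$ through a memoryless classical-quantum channel. As the approximation improves, the Holevo information of this channel tends to
$$G(\Phi_k[S_1+\dots+S_l])-G(\Phi_k[S_1+\dots+S_{l-1}]).$$
By data processing, this is at least its value for $k=l$.

For any rate below that value, the random coding theorem [13] gives a decoder that depends only on codebook $l$ and has vanishing expected error. Receiver $k$ applies these decoders for $l=K,\dots,k$. By the gentle measurement lemma [14], the total expected error still vanishes. By the law of large numbers, the energy constraint holds with probability tending to one, so good deterministic codebooks exist. Time-sharing gives the convex hull. ∎

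## Appendix B: Proof of Theorem 3.1

We use the following form of the four-weight interpolation theorem of [11, Sec. 3].

**Lemma B.1 ([11]).** Consider two countable sets of coordinates, a source and a target. Each coordinate carries positive numbers $p,p',q$. For a weight $f(p,p',q)$, write $\|Z\|_f^2=\sum_\alpha f_\alpha|Z_\alpha|^2$. Let $\mathcal T$ be a linear space of finitely supported source arrays that is invariant under multiplication by functions of $(p/p',q)$. Let $\mathcal A$ be a linear map from $\mathcal T$ to target arrays, and let $\kappa>0$. Suppose that $\|\mathcal AZ\|_f^2\le\kappa\|Z\|_f^2$ on $\mathcal T$ for each of the four weights
$$\frac p{g'(q)},\qquad\frac{p'}{g'(q)},\qquad qL(p,p'),\qquad(q+1)L(p,p').$$
Then the same inequality holds for the weight $F=L\big((q+1)p,\,qp'\big)$.

To match the notation of [11], absorb $L(p,p')$ into the coordinates and take $m=1/g'(q)$, $x=\frac12\log(p/p')$ and $y=g'(q)/2$.

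The regularization and the use of first and second variations below are adapted from [11]. The new point is to apply the lemma to all modes jointly, through a map built from $X$.

**Step 1: strict margins.** Write $\beta=g'(Q)$ and $\beta'=g'(Q')$. Condition (4) says that $\|\beta'^{1/2}X\beta^{-1/2}\|^2\le\lambda$. Replacing $Y$ by $Y+tI$, with $t>0$, strictly increases $Q'$ and strictly decreases $\beta'$. By lower semicontinuity, it suffices to prove (5) after this replacement. Using (1), we may therefore assume that for some $\theta<1$,
$$X\beta^{-1}X^\dagger\preceq\theta\lambda\beta'^{-1},\qquad XQX^\dagger\preceq\theta Q',\qquad X(Q+I)X^\dagger\preceq\theta(Q'+I). \tag{11}$$

After passive changes of modes, $Q$ and $Q'$ are diagonal, with entries $q_l$ and $q_i'$. Put $\tau=\tau_Q$ and $\tau'=\tau_{Q'}$. Let $\hat N$ be one plus the total photon number, and write $h_\rho=-\log\rho$.

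**Step 2: the power-splitting variation.** Define
$$d_l(\rho)=(q_l+1)a_l\rho-q_l\rho a_l,\qquad \mathcal L\rho=\frac12\sum_l\Big([d_l(\rho),a_l^\dagger]+[d_l(\rho),a_l^\dagger]^\dagger\Big).$$
Define $d_i'$ and $\mathcal L'$ in the same way at the output. The generator $\mathcal L$ splits off an equal small fraction of every mode and replaces it with light from $\tau$.

Write $\chi_\rho=e^{-z^\dagger Qz}\xi(z)$. The characteristic functions of $d_l(\rho)$ and $\mathcal L\rho$ are, respectively,
$$-e^{-z^\dagger Qz}\,\partial_{\bar z_l}\xi\qquad\text{and}\qquad-\tfrac12e^{-z^\dagger Qz}\,(z\cdot\partial_z+\bar z\cdot\partial_{\bar z})\xi.$$
The channel replaces $Q$ by $Q'$ and $\xi(z)$ by $\xi(X^\dagger z)$. Hence, whenever $\operatorname{tr}\rho\hat N^3<\infty$,
$$d_i'(\Lambda\rho)=\sum_lX_{il}\,\Lambda\big(d_l(\rho)\big),\qquad\mathcal L'\Lambda\rho=\Lambda\mathcal L\rho. \tag{12}$$
Moreover, $\tau$ is the only finite-energy state for which all $d_l$ vanish. Indeed, $\partial_{\bar z}\xi=0$ and $\xi(z)=\overline{\xi(-z)}$ force $\xi$ to be constant.

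Let $\rho$ be faithful, with eigenvalues $p_r$. Regard a tuple of operators $(Z_l)$ as an array in its eigenbasis, and give the coordinate $(Z_l)_{rs}$ the parameters $(p,p',q)=(p_s,p_r,q_l)$. Provided the sums converge absolutely, expansion in this basis gives
$$\begin{aligned}\operatorname{tr}\big[(h_\rho-h_\tau)\mathcal L\rho\big]&=\sum_{l,r,s}|(a_l)_{rs}|^2\big((q_l+1)p_s-q_lp_r\big)\log\frac{(q_l+1)p_s}{q_lp_r}\\&=\|d(\rho)\|_{1/F}^2.\end{aligned} \tag{13}$$
The same identity holds at the output.

**Step 3: a regular maximizer.** For $\epsilon,\delta\in(0,1)$, let $\Lambda_\epsilon\rho=(1-\epsilon)\Lambda\rho+\epsilon(\operatorname{tr}\rho)\tau'$ and
$$\Psi(\rho)=D(\Lambda_\epsilon\rho\|\tau')-\lambda D(\rho\|\tau).$$
By (2),
$$\Psi(\rho)=\lambda H(\rho)-H(\Lambda_\epsilon\rho)-\operatorname{tr}\rho\hat A+\text{const},\qquad \hat A=a^\dagger\big(\lambda\beta-(1-\epsilon)X^\dagger\beta'X\big)a.$$
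The matrix in $\hat A$ is positive definite, and entropy grows only logarithmically with energy. Hence $\Psi(\rho)-\delta\operatorname{tr}\rho\hat N^2$ has a maximizer $\rho=\rho_\delta$. Comparison with $\tau$ bounds its energy uniformly in $\delta$.

Put $\sigma=\Lambda_\epsilon\rho$. Since $\sigma\succeq\epsilon\tau'$, operator monotonicity of the logarithm gives $0\le h_\sigma\le C\hat N$ as quadratic forms. Thus also $0\le\Lambda_\epsilon^\dagger h_\sigma\le C\hat N$, with another constant. For every competitor $\rho_1$ we have $H(\Lambda_\epsilon\rho_1)\le\operatorname{tr}(\rho_1\Lambda_\epsilon^\dagger h_\sigma)$, with equality at $\rho$. So $\rho$ also maximizes
$$\lambda H(\rho_1)-\operatorname{tr}\rho_1\big(\delta\hat N^2+\hat A+\Lambda_\epsilon^\dagger h_\sigma\big).$$
The form in parentheses is closed on the domain of $\hat N$ and is at least $\delta\hat N^2$. By the Gibbs variational principle, $\rho$ is faithful and
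$$\lambda(h_\rho-h_\tau)=\Lambda_\epsilon^\dagger(h_\sigma-h_{\tau'})+\delta\hat N^2+\text{const}. \tag{14}$$

Let $\phi_r$ be a unit eigenvector of $h_\rho$ with eigenvalue $e_r$. Apart from $h_\rho$ and $\delta\hat N^2$, every term of (14) is form-bounded by a multiple of $\hat N$. The eigenvalue equation therefore gives
$$|\langle\hat N\psi,\hat N\phi_r\rangle|\le C_\delta(1+e_r)\,\|\hat N^{1/2}\psi\|$$
for all $\psi$ in the domain of $\hat N$. It follows that $\|\hat N^{3/2}\phi_r\|\le C_\delta(1+e_r)$. By the min-max principle, $\sum_re^{-e_r}(1+e_r)^2<\infty$. Consequently $\operatorname{tr}\rho\hat N^3<\infty$, and then $\operatorname{tr}\sigma\hat N^3<\infty$.

**Step 4: first variation.** We pair (14) with $\mathcal L\rho$. This is legitimate for three reasons:

- $\hat N^{1/2}(\mathcal L\rho)\hat N^{1/2}$ is trace class;
- the vectors $a_l\phi_r$ and $a_l^\dagger\phi_r$ lie in the form domain;
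- the eigenvalue equation extends to test vectors in the domain of $\hat N^{1/2}$, such as $a_l^\dagger a_l\phi_r$.

The bounds of Step 3 also make the sums in (13) absolutely convergent, for both $\rho$ and $\sigma$.

By (12), $\Lambda_\epsilon\mathcal L\rho=\mathcal L'\sigma$. Furthermore,
$$\mathcal L^\dagger(\hat N^2)=\sum_l\Big[(q_l+1)a_l^\dagger a_l\,(1-2\hat N)+q_l\,a_la_l^\dagger\,(1+2\hat N)\Big]\le C_0,$$
because the leading term is $-2\hat N^2$. Here $C_0$ depends only on $Q$. We obtain
$$\lambda\|d(\rho)\|_{1/F}^2\le\|d'(\sigma)\|_{1/F}^2+C_0\delta. \tag{15}$$

**Step 5: second variation.** Let $\Delta$ be a traceless Hermitian finite matrix in the eigenbasis of $\rho$. For small $s$, compare $\rho$ with $\rho\pm s\Delta$. The linear terms cancel, and maximality gives
$$\sum_\pm D(\sigma\pm s\Lambda_\epsilon\Delta\,\|\,\sigma)\le\lambda\sum_\pm D(\rho\pm s\Delta\,\|\,\rho)=\lambda s^2\|\Delta\|_{1/L}^2+o(s^2).$$
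Let $Z$ be a Hermitian finite matrix in the eigenbasis of $\sigma$, with $\operatorname{tr}\sigma Z=0$. Bound the left side from below using
$$D(\sigma_1\|\sigma)\ge\operatorname{tr}\sigma_1V-\log\operatorname{tr}e^{\log\sigma+V}$$
with $V=\pm sZ$. As $s\to0$, this yields
$$2\operatorname{tr}(\Delta\,\Lambda_\epsilon^\dagger Z)-\lambda\|\Delta\|_{1/L}^2\le\|Z\|_L^2.$$

Since $\operatorname{tr}(\rho\,\Lambda_\epsilon^\dagger Z)=0$, the maximizing array $\Delta_{rs}=L(p_r,p_s)(\Lambda_\epsilon^\dagger Z)_{rs}/\lambda$ is traceless. It is a limit of traceless finite matrices, because the trace is continuous in $\|\cdot\|_{1/L}$. Therefore
$$\|\Lambda_\epsilon^\dagger Z\|_L^2\le\lambda\|Z\|_L^2. \tag{16}$$
As $L$ is symmetric, splitting into Hermitian and anti-Hermitian parts extends (16) to non-Hermitian $Z$.

**Step 6: joint interpolation.** Let $\mathcal T$ consist of the tuples $(Z_i)$ of finite matrices in the eigenbasis of $\sigma$ with $\operatorname{tr}\sigma Z_i=0$. It has the invariance required in Lemma B.1, since all diagonal entries of $Z_i$ have the same $(p/p',q)$. Define
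$$(\mathcal AZ)_l=\sum_i\bar X_{il}\,\Lambda_\epsilon^\dagger Z_i.$$
If $E,E'$ are positive diagonal matrices with $XEX^\dagger\preceq cE'$, then any vectors $v_i$ in a Hilbert space satisfy
$$\sum_lE_{ll}\Big\|\sum_i\bar X_{il}v_i\Big\|^2\le c\sum_iE'_{ii}\|v_i\|^2. \tag{17}$$

By the Kadison–Schwarz inequality, $\Lambda_\epsilon^\dagger$ is a contraction for the weights $p$ and $p'$. Together with (17) and the first inequality in (11), this gives the first two hypotheses of Lemma B.1 with $\kappa=\theta\lambda$. The other two follow, with the same $\kappa$, from (16), (17) and the remaining inequalities in (11). Hence
$$\|\mathcal AZ\|_F^2\le\theta\lambda\|Z\|_F^2. \tag{18}$$

For a constant tuple $Z_i=c_iI$, the two squared norms are $c^\dagger X\beta^{-1}X^\dagger c$ and $c^\dagger\beta'^{-1}c$, so (18) holds by (11). Constant tuples are orthogonal to centered ones on both sides, and $\mathcal A$ preserves this decomposition. Thus (18) holds on the span of $\mathcal T$ and the constants, which is dense in the $F$-norm.

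Take $Z$ in this span and put $c_i=\epsilon\operatorname{tr}\tau'Z_i$. By (12),
$$\sum_i\operatorname{tr}\big[Z_i^\dagger d_i'(\sigma)\big]=\sum_l\operatorname{tr}\Big[\big((\mathcal AZ)_l-(X^\dagger c)_lI\big)^\dagger d_l(\rho)\Big]. \tag{19}$$
Write $\epsilon\tau'=\sigma^{1/2}\Theta\sigma^{1/2}$ with $0\preceq\Theta\preceq I$. Then $\operatorname{tr}\sigma\Theta^2\le\epsilon$. The Cauchy–Schwarz inequality and $\sqrt{pp'}\le L(p,p')\le(p+p')/2$ give $|c_i|\le\sqrt\epsilon\,\|Z_i\|_L$. Also $F\ge qL(p,p')$. Taking the supremum of (19) over $\|Z\|_F\le1$, we get
$$\|d'(\sigma)\|_{1/F}\le\big(\sqrt{\theta\lambda}+C_1\sqrt\epsilon\big)\,\|d(\rho)\|_{1/F}, \tag{20}$$
where $C_1$ depends only on $X$, $Q$ and $Q'$.

**Step 7: conclusion.** Fix $\epsilon$ so small that the factor in (20) is less than $\sqrt\lambda$. Then (15) gives $\|d(\rho_\delta)\|_{1/F}\to0$ as $\delta\to0$. Since $F\le(q+1)(p+p')/2$, a bounded operator $V$ in position $l$ has $\|V\|_F^2\le(q_l+1)\|V\|^2$. By duality, $d_l(\rho_\delta)\to0$ in trace norm.

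The states $\rho_\delta$ have bounded energy. Taking matrix elements in the number basis shows that all $d_l$ vanish at each limit point. By Step 2, $\rho_\delta\to\tau$. The function $\Psi$ is upper semicontinuous on energy-bounded sets. Hence every $\rho_1$ with $\operatorname{tr}\rho_1\hat N^2<\infty$ satisfies
$$\Psi(\rho_1)\le\limsup_{\delta\to0}\big[\Psi(\rho_\delta)+\delta\operatorname{tr}\rho_1\hat N^2\big]\le\Psi(\tau)=0.$$
Letting $\epsilon\to0$ proves (5) for these states, by lower semicontinuity. For a general finite-energy state, truncate the photon number. The right side of (5) converges along the truncations, and the left side is lower semicontinuous. ∎

## Appendix C: Proof of Proposition 3.1

Let $\tilde B_k$ be the enhanced output of receiver $k$ over all sub-bands and all $n$ uses. Data processing and regrouping give
$$n\mathcal J\le w_KH(\tilde B_K)+\sum_{k<K}\Big[w_kH(\tilde B_k|W_{>k})-w_{k+1}H(\tilde B_{k+1}|W_{>k})\Big]-w_1H(\tilde B_1|W_{\ge1}). \tag{21}$$
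Let $\bar S_j$ be the input moment matrix of sub-band $j$, averaged over messages and uses. By (2) and nonnegativity of relative entropy,
$$\frac{w_K}nH(\tilde B_K)\le\sum_j\Big\{w_KG(\tilde\Phi_{Kj}[T_{Kj}])+\operatorname{tr}\big[\Gamma_{Kj}(T_{Kj})(\bar S_j-T_{Kj})\big]\Big\}.$$

Fix $k<K$. Apply Theorem 3.1 to the tensor product of the degrading channels, with $\lambda=w_k/w_{k+1}$. Take $Q$ to be the direct sum of the matrices $\tilde\Phi_{kj}[T_{kj}]$ over sub-bands and uses. The blocks of the matrix in (4) are
$$w_{k+1}^{-1}\,(\tilde X_{kj}^{-1})^\dagger A_{kj}\tilde X_{kj}^{-1}\succeq0,$$
so the hypothesis holds. Use (5) for each value of $W_{>k}$, expand by (2), and average. The $k$th bracket of (21), divided by $n$, is then at most
$$\sum_j\Big\{w_kG(\tilde\Phi_{kj}[T_{kj}])-w_{k+1}G(\tilde\Phi_{k+1,j}[T_{kj}])+\operatorname{tr}\big[A_{kj}(\bar S_j-T_{kj})\big]\Big\}.$$
Finally, (3) gives $H(\tilde B_1|W_{\ge1})\ge n\sum_jG(\tilde Y_{1j})$.

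By conditions 2 and 3, the linear terms add up to $\nu\sum_j\omega_j\operatorname{tr}(\bar S_j-T_{Kj})$. The energy constraint now gives (7). ∎

## Appendix D: Proof of Theorem 4.1

We may assume that all $a_{kj}>0$. Indeed, replacing every $(a,b)$ by $(a+t,b+t)$ preserves the gains and the orders. As $t\to0$, the value of $\mathcal J$ for a fixed code, the value of (P1), and the right side of (9) all converge.

Each $P_j$ in (10) is continuous in $\nu$. It tends to infinity as $\nu\to0$ and to zero as $\nu\to\infty$, so the required $\nu$ exists. Fix a sub-band and drop its index. Let
$$U(z)=\max\Big\{\nu\omega,\ \max_kw_ku_k(z)\Big\}.$$
Formula (10) says that $P_j$ is the first $z\ge0$ with $U(z)=\nu\omega$.

**The layers.** By (8),
$$-\frac d{dz}\log u_k(z)=L\Big(\frac1{z+a_k},\frac1{z+b_k}\Big),$$
which decreases in $a_k$ and in $b_k$. Let $k<l$, so that $w_k\le w_l$. If receiver $l$ is the weaker one, then $u_l/u_k$ is nondecreasing. Otherwise $w_lu_l\ge w_ku_k$ everywhere. In both cases, once $w_lu_l\ge w_ku_k$ holds, it holds for all larger $z$.

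The largest index maximizing $w_ku_k(z)$ is therefore nondecreasing in $z$. It defines a partition $0=T_0\le\dots\le T_K=P_j$. Call $k$ *active* if $T_{k-1}<T_k$. For active $k$ we have $w_ku_k=U$ on $[T_{k-1},T_k]$.

**The enhancement.** In the $(a,b)$ plane, draw the polygonal path that starts at the identity channel $(0,1)$ and visits the receivers from strongest to weakest. The physical region is convex, so every point of the path is a channel. Later points are degraded from earlier ones. For each $z\ge0$, the function $L(z+a,z+b)$ is continuous and strictly increasing along the path.

Leave the active receivers unchanged. For inactive $k$, put $z=T_k$ and let $\tilde\Phi_k$ be the point of the path at which
$$L(z+a,z+b)=w_k/U(z). \tag{22}$$
We check that this point exists and comes no later than $\Phi_k$. At $\Phi_k$, the left side of (22) is at least the right side, by the definition of $U$. If $z=0$, the left side vanishes at the start of the path. If $z>0$, some active $l<k$ has $T_l=z$, and at $\Phi_l$ the left side equals $w_l/U(z)\le w_k/U(z)$. In either case the point exists and has $a>0$. Thus $\Phi_k$ is degraded from $\tilde\Phi_k$, and $\tilde Y_k>0$.

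For every $k$, active or not, we now have
$$\Gamma_k(T_{k-1})=U(T_{k-1}),\qquad\Gamma_k(T_k)=U(T_k).$$
At $z=T_k$, the function $L(z+a,z+b)$ equals $w_k/U(z)$ at $\tilde\Phi_k$ and $w_{k+1}/U(z)$ at $\tilde\Phi_{k+1}$. Hence $\tilde\Phi_{k+1}$ is degraded from $\tilde\Phi_k$. Also $A_k=0$ and $\Gamma_K(T_K)=\nu\omega$. All conditions of Proposition 3.1 hold.

Only active receivers contribute to (7), and their channels are unchanged. So (7) equals the right side of (9). Two active receivers cannot have the same channel, since we chose the largest maximizing index. Their index order is therefore their order of degradation. The allocation $S_k=T_k-T_{k-1}$ then attains the same value in (P1). ∎

## Appendix E: Proof of Theorem 5.1

We first make three reductions. Recall that $w_1\le w_2$.

1. On a sub-band where receiver 2 is stronger, replace $\Phi_{1j}$ by $\Phi_{2j}$ and list receiver 1 first. This cannot decrease $\mathcal J$. In the modified (P1), it is optimal to give the whole sub-band to receiver 2, which is also possible on the original channel. So the value of (P1) does not increase. We may thus assume that receiver 1 is stronger everywhere.

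2. Apply the singular value decomposition to $X_{1j}$. Input modes in its kernel reach neither receiver. Output modes orthogonal to its range carry independent thermal noise, which the degrading channel can generate itself. Discarding both kinds of modes, we may assume that $X_{1j}$ is invertible.

3. Add noise $tI$ to $\Phi_{1j}$ and to the degrading channel. By continuity as $t\to0$, as in Appendix D, we may assume that $Y_{1j}=y_jI\succ0$ and $Y_{2j}\succ0$.

Now (P1) is a smooth problem in the variables $T_{1j}=S_{1j}$ and $T_{2j}=S_{1j}+S_{2j}$. Its feasible set is convex and has a strictly feasible point, so a maximizer satisfies the Karush–Kuhn–Tucker conditions. There is a $\nu\ge0$ with $\nu(P-\sum_j\omega_j\operatorname{tr}T_{2j})=0$. On each sub-band, whose index we drop, there are $A,M\succeq0$ such that
$$A=\nu\omega I-w_2X_2^\dagger g'(\Phi_2[T_2])X_2, \tag{23}$$
$$A=w_1X_1^\dagger g'(\Phi_1[T_1])X_1+M-w_2X_2^\dagger g'(\Phi_2[T_1])X_2, \tag{24}$$
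$$A(T_2-T_1)=0,\qquad MT_1=0.$$

We absorb $M$ by lowering the noise of receiver 1. Put
$$E=w_1^{-1}(X_1^{-1})^\dagger MX_1^{-1}\succeq0.$$
Since $g'$ is a decreasing bijection of $(0,\infty)$, the equation
$$g'(\tilde Y)=g'(y)I+E$$
defines a matrix with $0\prec\tilde Y\preceq yI$. As $\|X_1\|\le1$, the pair $\tilde\Phi_1=(X_1,\tilde Y)$ satisfies (1). Adding noise $yI-\tilde Y$ to it gives $\Phi_1$. Keep $\tilde\Phi_2=\Phi_2$. Condition 1 of Proposition 3.1 holds.

From $MT_1=0$ we get $E\,X_1T_1X_1^\dagger=0$. So the signal matrix $X_1T_1X_1^\dagger$ is supported on $\ker E$, where $\tilde Y$ equals $yI$. Splitting the space into the kernel and the range of $E$ gives
$$g'(\tilde\Phi_1[T_1])=g'(\Phi_1[T_1])+E, \tag{25}$$
$$G(\tilde\Phi_1[T_1])-G(\tilde Y)=G(\Phi_1[T_1])-G(yI). \tag{26}$$
By (24) and (25), condition 2 holds with the matrix $A$. Condition 3 is (23). By (26), the bound (7) equals the value of (P1). ∎

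## Appendix F: Proof of Proposition 5.1

Discarding the second output of $\Phi_1$ gives $\Phi_2$, so the channel is degraded. With $t=s/3$, the single-user rates at power $s$ are
$$f_1(s)=\sum_\pm g\Big(t+\tfrac12\pm\sqrt{t^2+\tfrac14}\Big)-g(1),\qquad f_2(s)=g(t).$$
Both equal $t\log(1/t)+O(t)$ as $t\to0$, so $f_1/f_2\to1$. On the other hand, $f_1(3)>1.56$ and $f_2(3)<1.39$. By Sard's theorem, we can choose a regular value $\mu\in(1,1.1)$ of $f_1/f_2$. Let $s_0$ be the first point at which the ratio equals $\mu$. Then $f_1-\mu f_2$ is negative on $(0,s_0)$ and has positive derivative at $s_0$.

For weights $(1,\mu)$, the value of (P1) is
$$V(P)=\mu f_2(P)+\max_{0\le s\le P}\big[f_1(s)-\mu f_2(s)\big].$$
Its derivative jumps upward at $s_0$, so $V$ is not concave. Time-sharing between power levels gives its upper concave envelope $\hat V$. Since $V$ is continuous, unbounded and $O(\log P)$ at infinity, there are powers $P_0\ne P_1$ such that
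$$\hat V(P)=\tfrac12V(P_0)+\tfrac12V(P_1)\qquad\text{at }P=\tfrac12(P_0+P_1).$$

We now let the choice of power level carry data. Let $b$ be a fair bit, and let $s_b^*$ attain the maximum in $V(P_b)$. Given $b$, draw independent $\alpha_1\sim\mathcal{CN}(0,s_b^*)$ and $\alpha_2\sim\mathcal{CN}(0,P_b-s_b^*)$. Send the coherent state with amplitude $\alpha=\alpha_1+\alpha_2$, and take $U=(b,\alpha_2)$ as the cloud center.

The superposition coding theorem of [15] achieves all rate pairs with
$$R_1<I(\alpha;B_1|U),\qquad R_2<I(U;B_2),\qquad R_1+R_2<I(\alpha;B_1).$$
It applies here after quantizing the amplitudes and truncating the outputs, which changes these quantities arbitrarily little. Its i.i.d. codebooks meet the energy constraint as in Appendix A. The third inequality is redundant because the channel is degraded. Finally,
$$I(\alpha;B_1|U)+\mu I(U;B_2)=\hat V(P)+\mu\left[H\Big(\frac{\tau_{P_0/3}+\tau_{P_1/3}}2\Big)-\frac{H(\tau_{P_0/3})+H(\tau_{P_1/3})}2\right].$$
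The bracket is positive by strict concavity of entropy. ∎
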